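\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\def\co{\colon\thinspace}

\begin{document}

\title{Groups of surgeries on links of tori in the 4--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson realized every group of non-negative deficiency as the fundamental group of a surgery on a link of tori in $S^4$. We extend his theorem to a larger class of groups, and determine exactly which abelian groups occur. We then show that the Euler characteristic and signature are not the only obstructions, even for the groups of rational homology 4--spheres, and that no algorithm decides whether a given 4--manifold or its group occurs.
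\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a link of tori in a 4--manifold, that is, a union of disjoint embedded tori with trivial normal bundles. To do \emph{surgery} on $L$ we delete a tubular neighborhood $\nu L$ and fill each of the resulting boundary 3--tori with a copy of $T^2\times D^2$. One dimension lower, the Lickorish--Wallace theorem produces every closed oriented 3--manifold from a link in $S^3$. Surgery on tori changes neither the Euler characteristic $\chi$ nor the signature $\sigma$, and so Larson \cite{La} posed the 4--dimensional problem in the following form.

\begin{question}\label{main}
Among the closed oriented 4--manifolds with $\chi=2$ and $\sigma=0$, which are surgeries on links of tori in $S^4$?
\end{question}

We call these manifolds \emph{surgery manifolds}, and their fundamental groups \emph{surgery groups}. Larson proved that every group with a finite presentation having no more relations than generators is a surgery group \cite[Theorem 4.1]{La}. He also found surgery groups of arbitrarily negative deficiency among the 2--knot groups. Further examples are the groups of the aspherical homology spheres of Ratcliffe and Tschantz \cite{RT}. In the other direction, some groups are not carried by any 4--manifold with $\chi=2$, by work of Hausmann and Weinberger \cite{HW}. (See \cite{Me} for a recent use of the Euler characteristic in a related surgery problem.) We have found no further obstruction in the literature. Moreover, Baykur and Sunukjian \cite{BS} showed that there is none if the surgeries may be done one after another.

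Our first result enlarges the class in Larson's theorem in two ways. Each relation may be replaced by a \emph{pair} of relations $[u,v]=1$, $u^m=1$, and each free generator may be replaced by a group $\Z\times\pi_1(N)$, where $N$ is any closed oriented 3--manifold (Theorem \ref{groups}). This is enough to settle the abelian case. A finitely generated abelian group is a surgery group if and only if it can be generated by three elements or has the form $\Z^2\times\Z/m\times\Z/n$. These are exactly the abelian groups of 4--manifolds with $\chi=2$ (Theorem \ref{abelian}).

The strongest conceivable form of Larson's theorem would say that the group of \emph{every} 4--manifold with $\chi=2$ and $\sigma=0$ is a surgery group. We show that this is false. If $G$ is a surgery group, then the quotient of $H_2(G)$ by the classes of tori can be generated by $b_1(G)$ elements (Corollary \ref{obstruction}). This condition can fail for very small manifolds. We construct a rational homology 4--sphere with $H_1=\Z/2$, and an aspherical $\Z/2$--homology 4--sphere, whose groups are not surgery groups (Theorems \ref{two} and \ref{three}). Thus for every field, the analogue of the Lickorish--Wallace theorem fails for homology 4--spheres over that field.

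Finally, we observe that two successive links always suffice, and we prove that no algorithm decides whether one link suffices, either for the manifold or for its group (Theorem \ref{undecidable}). In this sense Question \ref{main} has no effective answer. We have not been able to decide whether every \emph{integral} homology 4--sphere is a surgery manifold.

\subsection{Organization}
Section \ref{basics} fixes terminology and records a lemma about amalgams. The constructions of surgery groups are in Section \ref{round}, and the obstruction is in Section \ref{cores}. The homology spheres are built in Section \ref{spheres}, and Section \ref{decide} treats successive links and undecidability.

\section{The basics}\label{basics}

Manifolds are smooth, 4--manifolds are connected and oriented, and homology is integral unless coefficients are shown. We write $F_k$ for the free group of rank $k$ and $\Sigma_g$ for the closed oriented surface of genus $g$, and we let $\Z/0=\Z$.

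\subsection{Surgery on links}

The \emph{cores} of a surgery are the tori $T^2\times\{0\}$ in the glued-in copies of $T^2\times D^2$. A surgery is \emph{integral} if each new meridian $\{pt\}\times\partial D^2$ projects to a primitive homology class on the original torus. The product of an integral Dehn surgery with $S^1$ is an example. Taking split unions of links shows that a connected sum of surgery manifolds is a surgery manifold.

If $X$ is a closed 4--manifold with $\chi(X)=2$, then $b_2(X)=2b_1(X)$ over any field. We will often combine this with Hopf's theorem that $H_2(X)\to H_2(\pi_1(X))$ is onto, which also holds over any field.

\subsection{Toral classes}

\begin{definition}
For a group $G$, let $T(G)\subset H_2(G)$ be the subgroup generated by the images of $H_2(\Z^2)$ under all homomorphisms $\Z^2\to G$, and let $B(G)=H_2(G)/T(G)$. A class in $H^2(G;\R)$ is \emph{atoroidal} if it vanishes on $T(G)$.
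\end{definition}

For finite $G$, the group $B(G)$ is dual to the Bogomolov multiplier (see \cite{Mo}). A homomorphism $G\to\Lambda$ carries $T(G)$ into $T(\Lambda)$. Therefore $B(G)\neq0$ whenever $G$ has a homomorphism, non-zero on $H_2$, to a group $\Lambda$ with $T(\Lambda)=0$.

If $G$ is torsion-free, then a non-injective homomorphism $\Z^2\to G$ factors through $\Z$. In this case $T(G)$ is generated by the classes of subgroups isomorphic to $\Z^2$, which we will locate with the following standard lemma. A subgroup $C\subset A$ is \emph{malnormal} if $aCa^{-1}\cap C=1$ for all $a\in A\setminus C$.

\begin{lemma}\label{amalgam}
Let $\Lambda=A*_CD$, where $A$ and $D$ are torsion-free and $C$ is malnormal in $A$. Then $\Lambda$ is torsion-free, and every subgroup isomorphic to $\Z^2$ is conjugate into $A$ or $D$.
\end{lemma}

\begin{proof}
Consider the action on the Bass--Serre tree \cite{Se}. Elements of finite order fix vertices, so $\Lambda$ is torsion-free. By malnormality, a non-trivial element cannot fix two edges at a vertex of type $A$, and so it cannot fix a line pointwise. A copy of $\Z^2$ with no fixed vertex would act by translations on an invariant line, and this action would have a non-trivial kernel.
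\end{proof}

\section{Round handles and relations}\label{round}

Surgery on a framed 2--sphere replaces $S^2\times D^2$ by $D^3\times S^1$, and surgery on a framed circle is the reverse operation. Their traces are a 5--dimensional 3--handle and 2--handle, respectively. Asimov's Fundamental Lemma of Round Handles \cite{As} merges two such handles, attached disjointly to a connected manifold, into one round 2--handle. The effect of a round 2--handle on the boundary is an integral torus surgery \cite[Lemma 2]{BS}. This gives the following statement, which is also the basis of Larson's proof.

\begin{lemma}[\cite{As,BS}]\label{asimov}
Let $S$ be a framed 2--sphere and $c$ a disjoint framed circle in the interior of a compact connected 4--manifold $U$. The result of surgery on both $S$ and $c$ is diffeomorphic, relative to $\partial U$, to the result of an integral surgery on a torus in $U$.
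\end{lemma}

The new point is that a whole link of torus surgeries can be inserted between the sphere surgeries and the circle surgeries.

\begin{proposition}\label{sandwich}
Suppose that $X_1$ is obtained from a closed 4--manifold $X_0$ by surgery on $k$ disjoint 2--spheres, that $X_2$ is obtained from $X_1$ by integral surgery on a link of tori $L$, and that $X_3$ is obtained from $X_2$ by surgery on $k$ disjoint circles. Then $X_3$ is obtained by integral surgery on a link of tori in $X_0$.
\end{proposition}

\begin{proof}
Call the spheres $S_1,\dots,S_k$ and the circles $c_1,\dots,c_k$. The copies of $D^3\times S^1$ glued into $X_1$ are neighborhoods of circles, so by general position we can isotope $L$ off them. The pieces glued in during the first two steps are now disjoint neighborhoods of circles and tori in $X_2$, and we can likewise isotope the $c_i$ off all of these. Thus the $S_i$, the $c_i$ and $L$ lie disjointly in $X_0$, and $X_3$ is the result of doing all the surgeries at once.

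Join each $S_i$ to $c_i$ by an arc. We can choose the arcs to be disjoint, with interiors missing the spheres, circles and tori. Let $U_i$ be a thin regular neighborhood of the union of $S_i$, $c_i$ and their arc. The $U_i$ are connected, and are disjoint from each other and from $L$. Lemma \ref{asimov} gives a torus in each $U_i$, and these tori together with $L$ form the required link.
\end{proof}

\begin{definition}
A \emph{toral relation} in a group is a pair of relations
\[ [u,v]=1,\qquad u^m=1, \]
where $u$ and $v$ are any elements and $m\geq0$ is an integer.
\end{definition}

An ordinary relation $u=1$ is the case $m=1$.

\begin{theorem}\label{groups}
Let $N_1,\dots,N_k$ be closed, connected, oriented 3--manifolds, and let $G$ be obtained from the free product
\[ (\Z\times\pi_1(N_1))*\dots*(\Z\times\pi_1(N_k)) \]
by imposing at most $k$ toral relations. Then $G$ is the fundamental group of an integral surgery on a link of tori in $S^4$.
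\end{theorem}

Larson's theorem is the case in which every $N_i$ is $S^3$ and every relation is ordinary. The idea of crossing a Dehn surgery description with a circle also appears in \cite[Section 3]{La}, where it is applied to spun 3--manifolds.

\begin{proof}
We first reduce to ordinary relations. Let $N$ be $m$--surgery on the unknot, so that
\[ \Z\times\pi_1(N)=\langle u',v'\mid [u',v'],\ (u')^m\rangle. \]
Imposing the toral relation $[u,v]=u^m=1$ has the same effect as adding this group as a new free factor and imposing $u'=u$ and $v'=v$. If there were $r\leq k$ toral relations, we now have $k+r$ factors and $2r\leq k+r$ ordinary relations. After changing notation and adding trivial relations, we may assume that there are $k$ factors and exactly $k$ ordinary relations.

Surgery on the $k$--component unlink of 2--spheres in $S^4$ gives $X_1=\#_k\,S^1\times S^3$. By the Lickorish--Wallace theorem, $N_i$ is integral Dehn surgery on a link $L_i\subset S^3$. Place the tori $S^1\times L_i$ in the $i$th summand of $X_1$, away from the balls used for the connected sum. The products of the Dehn surgeries with $S^1$ turn $X_1$ into
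\[ X_2=(S^1\times N_1)\#\cdots\#(S^1\times N_k). \]
Surgery on $k$ disjoint circles representing the relators produces a manifold with group $G$. Now apply Proposition \ref{sandwich}.
\end{proof}

For example, $\Z/m\times\pi_1(N)$ is a surgery group for every $m$ and $N$. So is every group with a presentation
\begin{equation}\label{double}
\langle g_1,\dots,g_d\mid [u_j,v_j],\ u_j^{m_j}\quad(1\leq j\leq d)\rangle,
\end{equation}
which has twice as many relations as generators. For abelian groups, Theorem \ref{groups} realizes everything that the Euler characteristic allows.

\begin{theorem}\label{abelian}
For a finitely generated abelian group $G$ the following are equivalent.
\begin{enumerate}[(a)]
\item $G$ is a surgery group.
\item $G$ is the fundamental group of a closed 4--manifold with $\chi=2$.
\item $G$ can be generated by three elements, or $G\cong\Z^2\times\Z/m\times\Z/n$ for some $m,n\geq0$.
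\end{enumerate}
\end{theorem}

The implication from (b) to (c) is an estimate of a familiar kind; compare \cite{HW,KL,AH}. We include its short proof.

\begin{proof}
Clearly (a) implies (b). Suppose that $G=\pi_1(X)$ with $\chi(X)=2$. Write $G=\Z^{d-t}\times\Z/n_1\times\dots\times\Z/n_t$, where the $n_i$ are positive and divisible by a common prime $p$. Then $H_1(G;\F_p)$ has dimension $d$, and by the K\"unneth formula $H_2(G;\F_p)$ has dimension $\binom d2+t$. Hence
\[ \binom d2+t\leq2d. \]
This leaves the groups in (c) and $\Z^5$. If $G=\Z^5$, then $b_2(X)=10$, and so $H^2(X;\R)=\Lambda^2H^1(X;\R)$. The fourfold cup product is an alternating 4--form on a 5--dimensional space, so some non-zero $a\in H^1(X;\R)$ lies in its kernel. For $b$ independent of $a$, the non-zero class $a\cup b$ is orthogonal to all of $H^2(X;\R)$, contrary to Poincar\'e duality. Thus (b) implies (c).

An abelian group with three generators has a presentation
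\[ \langle x,y,z\mid [x,y],\ x^l,\ [y,z],\ y^m,\ [z,x],\ z^n\rangle, \]
which is of the form (\ref{double}). For the remaining groups, let $N$ be the circle bundle over $T^2$ with Euler number $m$, so that
\[ \pi_1(N)=\langle x,y,z\mid [x,z]=[y,z]=1,\ [x,y]=z^m\rangle. \]
The single toral relation $[x,y]=x^n=1$ turns $\Z\times\pi_1(N)$ into $\Z^2\times\Z/m\times\Z/n$. By Theorem \ref{groups}, (c) implies (a).
\end{proof}

The factor of two in (\ref{double}) can also be gained for torsion-free groups. The group $\Z^n*F_k$ has non-negative deficiency exactly when $\binom n2\leq n+k$. In the next proof, the use of a 4--torus to make four generators commute is taken from Kirk and Livingston \cite{KL}.

\begin{proposition}\label{steiner}
Let $n\equiv1$ or $4\pmod{12}$. Then $\Z^n*F_k$ is a surgery group if and only if $\binom n2\leq2(n+k)$.
\end{proposition}

\begin{proof}
The inequality says that $b_2\leq2b_1$, so it is necessary. For these $n$, Hanani \cite{Ha} constructed $\beta=\frac16\binom n2$ four-element subsets of $\{1,\dots,n\}$ such that each pair lies in exactly one of them. Take the free product of $n+k$ copies of $\Z$ with one copy of $\Z^4=\Z\times\pi_1(T^3)$ for each subset. Identifying the basis of each $\Z^4$ with the corresponding four free generators gives $\Z^n*F_k$. We have used $n+k+\beta$ factors and $4\beta$ relations, so Theorem \ref{groups} applies when $3\beta\leq n+k$.
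\end{proof}

\section{The cores of a surgery}\label{cores}

We now turn to obstructions. It is classical that the second homology of the exterior of a surface in $S^4$ is carried by the boundary; see \cite[Section 2]{La}, and \cite{Si} for the consequences for knot groups. Here is what this says about the closed manifold. For a subgroup $V\subset H_2(X)$, let $V^\perp$ be the set of classes having intersection number zero with every element of $V$. Note that $V^\perp$ contains all torsion classes.

\begin{theorem}\label{lagrangian}
Let $X$ be obtained by surgery on a link of tori $L$ in an integral homology 4--sphere $Y$, and let $V\subset H_2(X)$ be generated by the cores. Then $V=V^\perp$, and $H_2(X)/V$ is free abelian of rank $b_1(X)$.
\end{theorem}

\begin{proof}
The cores are disjoint and have trivial normal bundles, so $V\subset V^\perp$. Let $E$ be the exterior of $L$. The Mayer--Vietoris sequence
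\[ H_2(\partial E)\to H_2(E)\oplus H_2(\nu L)\to H_2(Y)=0 \]
shows that $H_2(\partial E)\to H_2(E)$ is onto. By excision and the Thom isomorphism, the map $H_2(X)\to H_2(X,E)$ records the intersection numbers with the cores. A class in $V^\perp$ therefore comes from $H_2(E)$, and hence from $H_2(\partial E)$. It is then carried by the glued-in copies of $T^2\times D^2$, so it lies in $V$.

Since $V=V^\perp$, the quotient $H_2(X)/V$ embeds in $\operatorname{Hom}(V,\Z)$ and is free. The rational intersection form is non-degenerate, so both $V$ and the quotient have rank $b_2(X)/2=b_1(X)$.
\end{proof}

\begin{corollary}\label{obstruction}
Let $G$ be a surgery group.
\begin{enumerate}[(a)]
\item $B(G)$ can be generated by $b_1(G)$ elements. In particular, $B(G)=0$ if $H_1(G)$ is finite.
\item If $H^4(G;\R)$ is spanned by products of pairs of atoroidal classes, then $b_2(G)\leq b_1(G)$.
\end{enumerate}
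\end{corollary}

\begin{proof}
Let $X$ be a surgery manifold with group $G$, and let $f\co X\to K(G,1)$ be the classifying map. The map $f_*$ is onto $H_2(G)$ and carries $V$ into $T(G)$. Hence $B(G)$ is a quotient of $H_2(X)/V$, which proves (a).

If $a$ is atoroidal, then $f^*a$ vanishes on $V$, and so its Poincar\'e dual lies in $(V\otimes\R)^\perp=V\otimes\R$. It follows that $f^*(a\cup a')=0$ for any two atoroidal classes. Under the hypothesis of (b), $f^*$ therefore vanishes on $H^4(G;\R)$. Then $f^*H^2(G;\R)$ is an isotropic subspace of dimension $b_2(G)$ in a non-degenerate space of dimension $2b_1(G)$.
\end{proof}

When $H^4(G;\R)=0$, the inequality in (b) is known to hold for the group of any 4--manifold with $\chi=2$ (see \cite{KL2}). In general it does not, as the next result shows. In contrast with Proposition \ref{steiner}, here it is Larson's condition that is sharp.

\begin{corollary}\label{products}
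Let $G=\pi_1(\Sigma_g\times\Sigma_h)*F_k$ with $g,h\geq2$. Then $G$ is a surgery group if and only if $k\geq4gh+2-2g-2h$. However, $G$ is the group of a closed 4--manifold with $\chi=2$ and $\sigma=0$ as soon as $k\geq2(g-1)(h-1)-1$.
\end{corollary}

\begin{proof}
The usual presentation of $G$ has $b_1(G)=2g+2h+k$ generators and $b_2(G)=4gh+2$ relations, so the first inequality is sufficient. The two surface groups contain no $\Z^2$, and so their orientation classes pull back to atoroidal classes of $G$. The product of these classes spans $H^4(G;\R)$, and Corollary \ref{obstruction}(b) shows that the inequality is necessary. For the last statement, take the connected sum of $\Sigma_g\times\Sigma_h$ with $k$ copies of $S^1\times S^3$ and $k+1-2(g-1)(h-1)$ copies of $S^2\times S^2$.
\end{proof}

For example, $(\Sigma_2\times\Sigma_2)\#(S^1\times S^3)$ has $\chi=2$ and $\sigma=0$, and no surgery manifold has the same fundamental group.

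\section{Rational homology spheres}\label{spheres}

The last example was detected by its intersection form. A rational homology sphere has none, and to apply Corollary \ref{obstruction} we need a \emph{torsion} class that is not a sum of tori. Our first source of such a class is a non-orientable hyperbolic 3--manifold.

\begin{theorem}\label{two}
There is a rational homology 4--sphere $X$ with $H_1(X)\cong\Z/2$ whose fundamental group is not a surgery group.
\end{theorem}

\begin{proof}
We begin with the 3--manifold, using standard facts about mapping classes from \cite{FM}. Let $c_1,\dots,c_4$ be a chain of curves on $\Sigma_2$, oriented so that $c_i\cdot c_{i+1}=1$. The complement of the chain is a disk. The reversed chain has the same intersection pattern in the oppositely oriented surface, so there is an orientation-reversing diffeomorphism $r$ carrying each $c_i$ to $c_{5-i}$ as an oriented curve. By the Alexander method, $r^2$ is isotopic to the identity. Let $\tau_i$ be the Dehn twist about $c_i$ that acts on homology by $x\mapsto x+(c_i\cdot x)c_i$, and put $\phi=r\tau_1\tau_3$. Then $\phi^2$ is isotopic to $\tau_4^{-1}\tau_2^{-1}\tau_1\tau_3$, which is pseudo-Anosov by Penner's construction \cite{Pe}. On homology $\phi$ acts by
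\[ c_1\mapsto c_4,\qquad c_2\mapsto c_3+c_4-c_2,\qquad c_3\mapsto c_2,\qquad c_4\mapsto c_1+c_2. \]
In the cokernel of $\phi_*-1$, the first and last formulas give $c_2=0$. The others then give $c_3=c_4=0$, and so $c_1=0$. Thus $\phi_*-1$ is invertible on $H_1(\Sigma_2)$.

Let $N$ be the mapping torus of $\phi$. Since $\phi_*=-1$ on $H_2(\Sigma_2)$, the Wang sequence gives
\[ H_1(N)\cong\Z,\qquad H_2(N)\cong\Z/2. \]
The manifold $N$ is aspherical, and its orientation cover is hyperbolic by Thurston's theorem \cite{Th}. Hence $A=\pi_1(N)$ is a torsion-free word hyperbolic group. In particular it contains no $\Z^2$, and its maximal cyclic subgroups are malnormal. Choose $\gamma\in A$ representing a generator of $H_1(N)$. It is not a proper power, so $\langle\gamma\rangle$ is malnormal in $A$.

Next let $X_0$ be the mapping torus of the orientation-preserving diffeomorphism $(x,z)\mapsto(\phi(x),\bar z)$ of $\Sigma_2\times S^1$. It contains $N$ as the set $z=1$, and forgetting $z$ retracts $X_0$ onto $N$. We have $\chi(X_0)=0$ and $H_1(X_0)\cong\Z\oplus\Z/2$, where $\gamma$ generates the first summand.

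Let $Y$ be an integral homology 4--sphere whose group $D$ is non-trivial and torsion-free, for instance the spin of the Brieskorn sphere $\Sigma(2,3,7)$. Choose a non-trivial $\delta\in D$, and let $X$ be obtained from $X_0\#Y$ by surgery on a circle representing $\gamma\delta^{-1}$. Then $\chi(X)=2$ and $H_1(X)\cong\Z/2$, so $X$ is a rational homology sphere.

The group $\pi_1(X)=\pi_1(X_0)*_{\gamma=\delta}D$ retracts onto $\Lambda=A*_{\gamma=\delta}D$, and a retraction is onto on $H_2$. By the Mayer--Vietoris sequence, $H_2(A)\cong\Z/2$ injects into $H_2(\Lambda)$. On the other hand, Lemma \ref{amalgam} shows that every $\Z^2$ in $\Lambda$ is conjugate into $D$. Since $H_2(D)=0$, we get $T(\Lambda)=0$. Therefore $B(\pi_1(X))\neq0$, and Corollary \ref{obstruction}(a) completes the proof.
\end{proof}

This manifold is a homology sphere over every field of characteristic other than 2. The next example deals with characteristic 2, and it is aspherical as well.

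\begin{theorem}\label{three}
There is an aspherical $\Z/2$--homology 4--sphere whose fundamental group is not a surgery group.
\end{theorem}

\begin{proof}
Let $q\co\Sigma_4\to\Sigma_2$ be a regular covering with group $\Z/3$. Let $\Z/3$ act on $S^2$ by rotations, and remove three disjoint open disks that are cyclically permuted. This leaves a pair of pants $P$ containing a fixed point $p_0$. The diagonal action on $\Sigma_4\times P$ is free and preserves orientation. Put
\[ M=(\Sigma_4\times P)/(\Z/3). \]
Then $\chi(M)=(-6)(-1)/3=2$ and $\partial M=\Sigma_4\times S^1$. The projection $M\to\Sigma_2$ is given on $\partial M$ by $(x,z)\mapsto q(x)$, and $p_0$ determines a section of it.

Myers \cite{My} proved that every compact oriented 3--manifold with non-empty boundary containing no 2--spheres is homology cobordant, relative to the boundary, to a hyperbolic one. Applied to a handlebody of genus 4, this gives a compact oriented hyperbolic 3--manifold $N$, with totally geodesic boundary of genus 4, such that $H_1(\partial N)\to H_1(N)$ is onto. For an identification $\partial N=\Sigma_4$ to be chosen below, let
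\[ X=M\cup(N\times S^1). \]
Both pieces are aspherical with $\pi_1$--injective boundary, so $X$ is aspherical. Also $\chi(X)=2$.

In this paragraph we use $\F_2$ coefficients. Since 3 is invertible, $H_1(M)$ is the space of coinvariants of $H_1(\Sigma_4\times P)$. The coinvariants of $H_1(P)$ vanish, so $H_1(M)\to H_1(\Sigma_2)$ is an isomorphism. The Mayer--Vietoris sequence now gives
\[ H_1(X)\cong H_1(\Sigma_2)/q_*(K), \]
where $K$ is the kernel of $H_1(\Sigma_4)\to H_1(N)$, a Lagrangian subspace. Now $H_1(\Sigma_4)$ is the orthogonal sum of the space $W_0$ of invariant classes and $W_1=\ker q_*$. Both are symplectic of dimension 4. The graph of an isometry $W_0\to W_1$ is Lagrangian, because the characteristic is 2, and $q_*$ maps it onto $H_1(\Sigma_2)$. The mapping class group of $\Sigma_4$ maps onto $Sp(8,\F_2)$, which is transitive on Lagrangians. We can therefore choose the identification so that $K$ is this graph. Then $H_1(X)=0$, and as $\chi(X)=2$, it follows that $X$ is a $\Z/2$--homology sphere.

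To find a non-toral class, form the complex $C=N\cup_q\Sigma_2$ by attaching $\partial N$ to $\Sigma_2$ via $q$. It is aspherical, with fundamental group
\[ \Lambda=\pi_1(N)*_{\pi_1(\Sigma_4)}\pi_1(\Sigma_2). \]
The subgroup $\pi_1(\Sigma_4)$ is malnormal in $\pi_1(N)$. Indeed, the universal cover of $N$ is a convex subset of $\mathbb H^3$ bounded by disjoint planes, and a non-trivial covering transformation preserving two of them would have its axis in both. Neither $\pi_1(N)$ nor $\pi_1(\Sigma_2)$ contains $\Z^2$, so $T(\Lambda)=0$ by Lemma \ref{amalgam}.

The boundary map from $H_3(C,\Sigma_2)\cong H_3(N,\partial N)\cong\Z$ to $H_2(\Sigma_2)$ is multiplication by $\pm3$. Thus $[\Sigma_2]$ has order 3 in $H_2(C)=H_2(\Lambda)$. The projections $M\to\Sigma_2$ and $N\times S^1\to N$ fit together to give a map $X\to C$, which carries the section of $M$ onto $\Sigma_2$ with degree one. Hence $\pi_1(X)\to\Lambda$ is non-zero on $H_2$. As before, $B(\pi_1(X))\neq0$ and Corollary \ref{obstruction}(a) applies.
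\end{proof}

Theorem \ref{lagrangian} uses only homology, so these groups do not even arise from locally flat links of tori in topological integral homology 4--spheres. For the same reason, our method says nothing about the following question.

\begin{question}
Is every integral homology 4--sphere a surgery manifold?
\end{question}

\section{Successive links and undecidability}\label{decide}

Write $Q$ for the twisted bundle $S^2\mathbin{\widetilde\times}S^2$. Wall \cite{Wa} proved that closed simply connected 4--manifolds with isomorphic intersection forms become diffeomorphic after connected sum with enough copies of $S^2\times S^2$. Since $Q\#(S^2\times S^2)\cong Q\#Q$, it follows that if $Z$ is closed and simply connected with $\sigma(Z)=0$ and $b_2(Z)=2n$, then
\begin{equation}\label{wall}
Z\#(\#_s\,Q)\cong\#_{n+s}\,Q\qquad\text{for all large }s.
\end{equation}

Our counterexamples all become reachable once a second link is allowed. The proof is a small variation on Iwase's theorem for simply connected manifolds, as presented in \cite[Corollary 14]{BS}.

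\begin{proposition}\label{twolinks}
Every closed 4--manifold $X$ with $\chi=2$ and $\sigma=0$ is obtained by surgery on a link of tori in a surgery manifold.
\end{proposition}

\begin{proof}
Surgery on circles makes $X$ simply connected, and surgery on a suitably framed trivial circle adds a summand $Q$. By (\ref{wall}), surgery on some number $k$ of disjoint circles turns $X$ into a connected sum of copies of $Q$. The Euler characteristic shows that there are $k$ copies. Now use Proposition \ref{sandwich}, with an unlink of $k$ spheres and with $L$ empty. It shows that $\#_k(Q\#S^1\times S^3)$ is a surgery on a link of tori in $X$, and also on a link of tori in $S^4$. The first of these surgeries can be undone by surgery on its cores.
\end{proof}

It remains to ask when the second link is needed.

\begin{theorem}\label{undecidable}
There is no algorithm that, given a triangulated closed 4--manifold $X$ with $\chi=2$ and $\sigma=0$, decides whether $X$ is a surgery manifold. Nor is there one that decides whether $\pi_1(X)$ is a surgery group.
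\end{theorem}

The proof follows Markov's strategy \cite{Ma} of encoding a word problem in surgeries on circles.

\begin{proof}
Collins and Miller \cite{CM} constructed a group $H$ that has a finite aspherical presentation and an unsolvable word problem. Choose $j\geq1$ so that $H'=H*F_j$ has non-negative deficiency, and let $Y$ be a surgery manifold with group $H'$. Note that $H'$ is torsion-free and $H^4(H';\R)=0$. Let $t$ be one of the free generators of $F_j$.

Put $g=2b_1(H')\geq2$ and $Z=\Sigma_g\times\Sigma_g$, and let $\gamma_1,\dots,\gamma_{4g}$ be disjoint circles in $Z$ representing the standard generators of $\pi_1(Z)$. Surgery on these circles gives a simply connected manifold $Z'$ with $\sigma=0$ and $b_2=4g^2+2$. There are finitely many choices of framings, and we fix one $s$ for which (\ref{wall}) holds for all of the resulting manifolds $Z'$. Set
\[ c=s+1,\qquad k=c(2g^2+1)+s. \]

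Let $w$ be a word in the generators of $H$. In the connected sum of $Z$ with $4g$ copies of $Y$, do surgery on circles representing $\gamma_i[w,t]^{-1}$ for $1\leq i\leq4g$, where the $i$th commutator is read in the $i$th copy of $Y$. Call the result $Z_w$, and let
\[ X_w=(\#_c\,Z_w)\#(\#_s\,Q)\#(\#_k\,S^1\times S^3). \]
As in Markov's construction, a triangulation of $X_w$ can be produced effectively from $w$. We have $\chi(Z_w)=\chi(Z')=4g^2+4$, and so $\chi(X_w)=2$. Also $\sigma(X_w)=0$. We will show that $X_w$ is a surgery manifold if $w=1$ in $H$, and that $G=\pi_1(X_w)$ is not a surgery group otherwise. Both statements of the theorem follow.

Suppose that $w=1$. The surgery circles are then homotopic, and hence isotopic, to the $\gamma_i$. Thus $Z_w$ is the connected sum of some $Z'$ with copies of $Y$. Applying (\ref{wall}) to one copy of $Z'$ at a time, we find that
\[ X_w\cong(\#_{4gc}\,Y)\#\bigl(\#_k(Q\#S^1\times S^3)\bigr). \]
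This is a connected sum of surgery manifolds.

Suppose that $w\neq1$. In the free product $H*F_j$, the element $[w,t]$ is cyclically reduced of length four and is not a proper power. As $H'$ is torsion-free, $[w,t]$ generates the stabilizer of its axis in the Bass--Serre tree, and this infinite cyclic subgroup is malnormal. Hence $G$ is the group of a tree of groups, whose vertex groups are copies of $\pi_1(Z)$, $H'$ and $F_k$, and whose edge groups are trivial or infinite cyclic. By repeated use of Lemma \ref{amalgam}, $G$ is torsion-free and every $\Z^2$ in $G$ is conjugate into a vertex group.

By the Mayer--Vietoris sequence, restriction to the vertex groups is onto on $H^2(\,\cdot\,;\R)$ and is an isomorphism on $H^4(\,\cdot\,;\R)$. For each copy of $Z$, extend the orientation classes of its two factors to classes of $G$ that vanish on all the other vertex groups. These classes are atoroidal, and their products span $H^4(G;\R)$. Moreover $b_2(G)\geq c\,b_2(Z)=c(4g^2+2)$. Each $\gamma_i$ has become a commutator, so
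\[ b_1(G)=4gc\,b_1(H')+k=c(4g^2+1)+s<c(4g^2+2)\leq b_2(G). \]
By Corollary \ref{obstruction}(b), $G$ is not a surgery group.
\end{proof}

\end{document}
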